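# A short proof of Ciucu's electrostatic law for holes in lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the correlation of a unit triangular hole and a symmetric family of triangular holes of side 2, at the center of a large hexagon, is asymptotically a Coulomb product. We give a short, self-contained proof, with the explicit constant and the same error term. In a basis of binomial polynomials, the number of tilings is a bordered Cauchy determinant. Its limit factors into two finite sums, and one elementary estimate reduces each sum to the value of a product at a single complex point. We also correct the printed constant by a factor $4^{m+n}$.

## 1. The theorem

Draw the unit triangular lattice with horizontal lines $y=h\sqrt3/2$, $h\in\mathbb Z$. Let the origin be the midpoint of the base of an up-pointing unit triangle $u$.

Fix $m,n\ge0$ and put $L=2N+2m+2n$. The hexagon $H_N$ consists of two trapezoids whose common long side is the segment $|x|\le L+\frac12$ of the $x$-axis. The upper one has $2N+4n+1$ rows and the lower one has $2N+4m$ rows. Thus the sides of $H_N$ alternate between $2N+4n+1$ and $2N+4m$, starting with the base.

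For $\rho\in\mathbb Z$ and odd $h\ge1$, let $U(\rho,h)$ be the up-pointing triangle of side 2 with base midpoint $(\rho,h\sqrt3/2)$. Let $D(\rho,h)$ be its reflection in the $x$-axis. A *configuration* $\mathcal Q$ is a family of non-overlapping holes
$$u,\qquad U(\pm\rho_i,h_i)\quad(1\le i\le n),\qquad D(\pm\rho_i,h_i)\quad(n<i\le n+m),$$
with all $\rho_i\ge1$. The reference configuration $\mathcal Q_0$ has all $h_i=1$, and its $\rho_i$ are $1,3,\dots,2n-1$ followed by $1,3,\dots,2m-1$.

Write $\mathrm M$ for the number of lozenge tilings. Ciucu's correlation [1, (2.2)] is
$$\omega(\mathcal Q)=\lim_{N\to\infty}\frac{\mathrm M(H_N\setminus\mathcal Q)}{\mathrm M(H_N\setminus\mathcal Q_0)} .$$
The holes $u,U,D$ have charges $\operatorname{ch}=1,2,-2$. Distances between holes are measured between the midpoints of their bases. With $(a)_j=a(a+1)\cdots(a+j-1)$, set
$$E=4(m-n)^2-4m,\qquad \chi=\prod_{j=0}^{2m-1}\frac{(2)_j}{(1)_j(3/2)_j}\ \prod_{j=0}^{2n-1}\frac{(j+2)_{2m}}{(3/2)_j}.$$

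**Theorem.** *The limit $\omega(\mathcal Q)$ exists for every configuration. Fix $\varepsilon>0$. As $R\to\infty$, uniformly over configurations with $\rho_i\le R$ and $4\varepsilon R\le h_i\le R$ for all $i$,*
$$\omega(\mathcal Q)=\Big(\frac4\pi\Big)^{2m+2n}3^{-E/2}\chi^2\prod_{\{Q,Q'\}}\operatorname{dist}(Q,Q')^{\operatorname{ch}(Q)\operatorname{ch}(Q')/2}+O(R^{E-1}),\tag{1}$$
*where the product is over unordered pairs of distinct holes of $\mathcal Q$.*

This is Theorem 2.1 of [1], in its form (2.6). There $\rho_i=A_iR$ and $h_i=2(q_iA_iR+c_i)+1$ with fixed $A_i,q_i>0$ and $c_i$, which meets our hypothesis after rescaling $R$. The other form, [1, (2.4)], changes some distances of order $R$ by $O(1)$, and the error term absorbs this.

There is one difference: the constant printed in [1] has $2/\pi$ where (1) has $4/\pi$. Section 6 locates the slip. All equation numbers from [1] refer to its arXiv version.

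### Previous work

The only proof I know is the original one, which occupies Sections 3–13 of [1]. It imports the factorization theorem for perfect matchings [2] and the product formulas of a companion paper [3]. It then converts multiple sums into $4mn$-fold integrals of hypergeometric functions. These are evaluated asymptotically by a uniform Laplace method for contour integrals, a multidimensional Laplace method, and two cancellation arguments.

Later Coulomb laws concern other settings. Ciucu [4] treats holes of even side, with a correlation defined on tori. Gilmore [8] treats collinear even holes of total charge zero in a hexagon. Dubédat [7] treats monomers on a class of graphs that includes the square lattice. None of these statements contains the theorem above, which has an odd hole and nonzero total charge in a hexagon.

### What is new

The contribution is the proof, which rests on two simplifications.

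1. A telescoping sum (Lemma 2(a)) makes the tiling count a bordered Cauchy determinant. This replaces [2], [3] and the lattice path arguments of [1].
2. Each summation weight may be replaced by two point masses (Lemma 4). This replaces the hypergeometric analysis and both Laplace methods. The cancellations then follow from antisymmetry.

We use only Laplace expansion, the Cauchy–Binet formula, Cauchy's determinant, the beta integral, Stirling's formula, and Cauchy's estimate for derivatives. No result about tilings is assumed.

Several ideas are borrowed. Cutting along the diagonal and applying Cauchy–Binet is the method of Helfgott and Gessel [9], who treat the hole $u$ alone. Lemma 1 without interior holes is the Gelfand–Tsetlin formula (see [6]), and determinants of this kind for trapezoids with holes occur in [5]. Proposition 3 is the counterpart of [1, Lemmas 5.1 and 13.1]. The integral representations, the trigonometric sums and the complex evaluation points of Section 5 also have counterparts in [1, Sections 6, 7 and 11].

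## 2. Trapezoids with holes

The *site* $(x,h)$, where $x\in\mathbb Z+h/2$, is the up-pointing unit triangle with base midpoint $(x,h\sqrt3/2)$. We call $h$ its level. Removing $U(\rho,h)$ is equivalent to removing the two sites $(\rho\pm\frac12,h)$, because the rest of $U(\rho,h)$ is then a forced lozenge. Let
$$\delta p(x)=p(x+\tfrac12)-p(x-\tfrac12).$$

**Lemma 1.** *Take a lattice trapezoid of $K$ rows that stands on level $0$ and narrows upward. Remove $K$ distinct sites $(x_i,h_i)$, listed by level and then from left to right. Suppose that on each positive level the removed sites come in adjacent pairs $(x,h),(x+1,h)$. Then the number of tilings is*
$$\det\big[\delta^{h_i}p_j(x_i)\big]_{1\le i\le K,\ 0\le j<K},$$
*where $p_j$ is any polynomial with leading term $x^j/j!$.*

*Proof.* Use induction on $K$, the case $K=0$ being trivial. Let $x_1<\dots<x_r$ be the removed sites of level 0. If $r=0$, the first column vanishes. There is also no tiling, since the bottom row has too many up-pointing triangles.

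Let $r\ge1$. The removed sites cut the bottom row into pieces. The two end pieces are tiled in a forced way. In the piece between $x_i$ and $x_{i+1}$, exactly one down-pointing triangle is matched upward, to a site $(y_i,1)$ that has not been removed. The rest of that piece is then forced. So the count is a sum, over such $y_i\in(x_i,x_{i+1})$, of counts for the top $K-1$ rows with the sites $(y_i,1)$ removed as well.

In the determinant, subtract row $i$ from row $i+1$ for $i=r-1,\dots,1$, and expand along the first column. Now use
$$p_j(x_{i+1})-p_j(x_i)=\sum_{x_i<y<x_{i+1}}\delta p_j(y)\qquad(y\in\mathbb Z+\tfrac12).$$
This gives a sum over $y_i\in(x_i,x_{i+1})$ of determinants of the same form, built from $\delta p_1,\dots,\delta p_{K-1}$. If some $(y_i,1)$ is a removed site, the term has two equal rows. Otherwise, sorting the rows moves the $y_i$ past whole pairs, which is an even permutation. By induction the two sums agree term by term. ∎

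## 3. A binomial basis

For $k\ge0$ put
$$\Lambda_k(x)=\binom{x+k}{2k},\qquad P_k^\pm(x)=\Lambda_k(x)\pm\Lambda_k(x-1)=\Lambda_k(x)\pm\Lambda_k(-x).$$
Then $P_0^+=2$ and $P_0^-=0$. For $k\ge1$,
$$P_k^-(x)=\frac{x(x^2-1^2)\cdots(x^2-(k-1)^2)}{(2k-1)!},\qquad P_k^+(x)=\frac xk\,P_k^-(x).\tag{2}$$
So $P_k^+$ is even of degree $2k$, and $P_k^-$ is odd of degree $2k-1$. Both vanish at the integers $|x|<k$ and equal 1 at $x=k$.

To a site $(x,h)$ with $h\ge1$ odd, attach the weights
$$w^\pm_{x,h}(k)=(-1)^{k+(h+1)/2}\,\delta^hP_k^\pm(x).$$
They vanish for $k=0$ and for all large $k$.

**Lemma 2.** (a) *Let $\lambda_k=\Lambda_k(L)$. For $k\ge1$ and $l\ge0$,*
$$\sum_{x=-L}^{L}\operatorname{sgn}(x)\,P_k^-(x)P_l^+(x)=\frac{4k\,\lambda_k\lambda_l}{k+l}.$$

(b) *If $t=4\sin^2(\theta/2)$ with $0<\theta<\pi$, then*
$$\sum_k w^+_{x,h}(k)\,t^k=2t^{h/2}\sin x\theta,\qquad \sum_k w^-_{x,h}(k)\,t^k=2t^{h/2}\tan\tfrac\theta2\,\cos x\theta .$$

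*Proof.* (a) By (2) we have $kP_k^+P_l^-=lP_k^-P_l^+$. Hence
$$\frac{k+l}{k}\,P_k^-P_l^+=P_k^-P_l^++P_k^+P_l^-=2\Lambda_k(x)\Lambda_l(x)-2\Lambda_k(x-1)\Lambda_l(x-1).$$
The sum over $1\le x\le L$ telescopes, and $\Lambda_k(0)=0$. Negative $x$ contribute the same amount.

(b) For integers $x$,
$$\sum_k\Lambda_k(x)(-t)^k=\cos x\theta-\tan\tfrac\theta2\,\sin x\theta .$$
Indeed, both sides equal 1 at $x=0$ and $x=-1$. Both satisfy $\delta^2f=-tf$, since $\delta^2\Lambda_k=\Lambda_{k-1}$ for $k\ge1$. Take even and odd parts in $x$ and apply $\delta^h$, using $\delta\cos x\theta=-\sqrt t\,\sin x\theta$ and $\delta\sin x\theta=\sqrt t\,\cos x\theta$. ∎

## 4. An exact formula

For $\operatorname{Re}z>0$ let
$$\gamma(z)=\frac{\Gamma(z+\frac12)}{\sqrt\pi\,\Gamma(z+1)}=\frac1\pi\int_0^\infty\frac{e^{-zs}\,ds}{\sqrt{e^s-1}}.\tag{3}$$
The second equality is the beta integral. At positive integers, $\gamma(k)=4^{-k}\binom{2k}k$.

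For tuples $\mathbf k,\mathbf l$ of any lengths, put
$$\mathcal C(\mathbf k;\mathbf l)=\frac{\prod_{i<j}(k_j-k_i)\,\prod_{i<j}(l_j-l_i)}{\prod_{i,j}(k_i+l_j)}.$$
Sets are read as increasing tuples. For equal lengths, Cauchy's formula says that $\mathcal C(\mathbf k;\mathbf l)=\det[1/(k_i+l_j)]$.

Let $d=2n+2m$. For $\zeta=(k_1,\dots,k_{2n},l_1,\dots,l_{2m})$ define
$$\Phi(\zeta)=\mathcal C(\mathbf k;\mathbf l)\prod_{i=1}^{2n}k_i\gamma(k_i)\prod_{j=1}^{2m}\gamma(l_j).$$
This function is antisymmetric in $\mathbf k$ and in $\mathbf l$. Since $\gamma(j+1)=\frac12(3/2)_j/(2)_j$ and $\prod_{1\le i<j\le r}(j-i)=\prod_{j=0}^{r-1}j!$, we have
$$\Phi_0:=\Phi(1,\dots,2n,1,\dots,2m)=2^{-d}/\chi .\tag{4}$$

Given a configuration and a sign $\pm$, define weights $w_1,\dots,w_d$. The weights $w_{2i-1},w_{2i}$ belong to the sites $(\rho_i-\frac12,h_i)$ and $(\rho_i+\frac12,h_i)$. They are of type $w^\pm$ for $i\le n$, and of the opposite type $w^\mp$ for $i>n$. Form the finite sum
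$$\Omega_\pm=\sum_{\zeta\in\mathbb Z_{>0}^d}w_1(\zeta_1)\cdots w_d(\zeta_d)\,\Phi(\zeta).\tag{5}$$

**Proposition 3.** *The limit $\omega(\mathcal Q)$ exists and equals $|\Omega_+\Omega_-|/\Phi_0^2$.*

*Proof.* Take $N$ large. Write $\doteq$ for equality of absolute values up to a positive factor that depends on $N,m,n$ but not on the configuration.

*Step 1: cut along the $x$-axis.* Let $X\subset\{-L,\dots,L\}\setminus\{0\}$ be the positions of the lozenges that cross the axis. Counting up- and down-pointing triangles in the lower trapezoid gives $|X|=2N$. Apply Lemma 1 to the upper trapezoid and to the reflected lower one. Up to a constant factor, we may use any polynomial bases.

In the upper determinant, move the row of $u$ to the top. This gives the sign $\prod_{x\in X}\operatorname{sgn}x$. The polynomials (2) vanish at 0, so expanding along that row deletes the constant polynomial. The remaining upper basis and the lower basis are
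$$\mathcal P=\{P_k^+,P_k^-:1\le k\le N+2n\},\qquad \mathcal P'=\{P_l^-,P_{l-1}^+:1\le l\le N+2m\}.$$

Let $V_X=[p(x)]$ and $F=[\delta^hp(x)]$ have rows indexed by $p\in\mathcal P$. The columns of $V_X$ are indexed by $x\in X$, and those of $F$ by the $4n$ sites of the holes $U$. Define $V_X'$ and $F'$ likewise, using $\mathcal P'$ and the $4m$ sites of the reflected holes $D$. Then
$$\mathrm M(H_N\setminus\mathcal Q)\doteq\sum_X\Big(\prod_{x\in X}\operatorname{sgn}x\Big)\det(V_X\,|\,F)\,\det(V'_X\,|\,F')\doteq\det\begin{pmatrix}G&F\\F'^{\mathsf T}&0\end{pmatrix},\tag{6}$$
where $G_{pq}=\sum_{x=-L}^L\operatorname{sgn}(x)\,p(x)q(x)$. For the last step, Laplace-expand both sides in the maximal minors of $F$ and $F'$. The coefficients agree by Cauchy–Binet.

*Step 2: separate parities.* The sites come in mirror pairs $(\pm x,h)$. Since $h$ is odd, $\delta^hP_k^\pm(-x)=\mp\delta^hP_k^\pm(x)$. Replace each mirror pair of columns of $F$, and of $F'$, by its half-sum and half-difference. Each new column has entries $\delta^hp(x)$, with $x>0$, on the polynomials of one parity, and zeros on the others.

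The matrix $G$ pairs only polynomials of opposite parity. So (6) splits into two bordered determinants of the same shape:
$$\mathrm M(H_N\setminus\mathcal Q)\doteq D_+D_-.$$
Here $D_\pm$ involves the upper polynomials $P_k^\pm$ with $k\in I=\{1,\dots,A\}$, where $A=N+2n$, and the lower polynomials $P_l^\mp$ with $l\in J$. By Lemma 2(a), the data are as follows.

| | $J$ | $B$ | $G_{kl}$ |
|---|---|---|---|
| $D_+$ | $\{1,\dots,B\}$ | $N+2m$ | $4\cdot\lambda_k\cdot l\lambda_l/(k+l)$ |
| $D_-$ | $\{0,\dots,B\}$ | $N+2m-1$ | $4\cdot k\lambda_k\cdot\lambda_l/(k+l)$ |

Expand $D_\pm$ along its two borders. The factors $(-1)^k$ in the weights absorb the signs of the expansion, so
$$D_\pm\doteq\sum_{S,T}\det[w_j(k)]_{j\le2n,\,k\in S}\ \det[w_j(l)]_{j>2n,\,l\in T}\ \det G_{I\setminus S,\,J\setminus T},\tag{7}$$
where $|S|=2n$ and $|T|=2m$. Only subsets of a fixed finite set of positive integers contribute, whatever $N$ is.

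*Step 3: let $N\to\infty$.* Directly from the definition of $\mathcal C$,
$$\mathcal C(I\setminus S;J\setminus T)=\mathcal C(I;J)\,\mathcal C(S;T)\prod_{k\in S}\frac{\prod_{l\in J}(k+l)}{\prod_{k'\in I\setminus\{k\}}|k-k'|}\ \prod_{l\in T}\frac{\prod_{k\in I}(k+l)}{\prod_{l'\in J\setminus\{l\}}|l-l'|}.$$
Apply Cauchy's formula and include the row and column factors from the table. In both cases we get
$$\det G_{I\setminus S,\,J\setminus T}=\kappa_N\,\mathcal C(S;T)\prod_{k\in S}\frac{k\,(B+k)!}{\lambda_k\,k!^2\,(A-k)!}\ \prod_{l\in T}\frac{(A+l)!}{\lambda_l\,l!^2\,(B-l)!},$$
with $\kappa_N>0$ independent of $S$, $T$ and the configuration.

For fixed $k$ we have $\lambda_k\sim(2N)^{2k}/(2k)!$ and $(B+k)!/(A-k)!\sim N^{2k}B!/A!$. So the factor indexed by $k$ is asymptotic to $k\gamma(k)\,B!/A!$. Likewise, the factor indexed by $l$ is asymptotic to $\gamma(l)\,A!/B!$. After division by a common constant, the minors of $G$ in (7) therefore tend to $\Phi(S,T)$. Expanding the two determinants of weights and using the antisymmetry of $\Phi$ gives
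$$D_\pm\doteq\Omega_\pm+o(1).$$

For $\mathcal Q_0$, the sites with $x>0$ are $(j-\frac12,1)$, with $1\le j\le2n$ above and $1\le j\le2m$ below. By (2), $\delta P_k^\pm(j-\frac12)$ equals 0 for $k>j$ and 1 for $k=j$. Only $S=\{1,\dots,2n\}$ and $T=\{1,\dots,2m\}$ contribute, and both determinants of weights are $\pm1$. Thus $|\Omega_\pm|=\Phi_0\ne0$ for $\mathcal Q_0$. Dividing the two counts proves the proposition. ∎

## 5. Asymptotics

Assume now the hypotheses of the theorem. Implied constants depend only on $m,n,\varepsilon$.

Let $w$ be one of the weights in (5), attached to a site $(x,h)$ with $x=\rho\pm\frac12$. By Lemma 2(b) with $t=e^{-s}$, its Laplace transform is
$$W(s)=\sum_kw(k)e^{-ks}=2e^{-hs/2}g(s)\cos\big(x\theta(s)-\phi\big),\qquad \theta(s)=2\arcsin\big(\tfrac12e^{-s/2}\big).$$
Here $(g,\phi)=(1,\frac\pi2)$ for type $w^+$, and $(g,\phi)=(\tan\frac\theta2,0)$ for type $w^-$.

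We have $\theta(0)=\pi/3$ and $\theta'(0)=-1/\sqrt3$. Linearizing the phase leads us to define
$$\widetilde W(s)=2e^{-hs/2}g(0)\cos\Big(\frac{\pi x}3-\frac{\rho s}{\sqrt3}-\phi\Big)=c\,e^{-zs}+\bar c\,e^{-\bar zs},$$
where
$$z=\frac h2+\frac{\mathrm i\rho}{\sqrt3},\qquad c=g(0)\,e^{\mathrm i(\pi x/3-\phi)}.$$
This is the Laplace transform of the weight $\widetilde w$ with mass $c$ at $z$ and mass $\bar c$ at $\bar z$.

**Lemma 4.** *For each fixed $r\ge0$, uniformly in $s\ge0$, the derivatives $W^{(r)}(s)$ and $\widetilde W^{(r)}(s)$ are $O(R^re^{-\varepsilon Rs})$, and their difference is $O(R^{r-1}e^{-\varepsilon Rs})$.*

*Proof.* Since $\frac12e^{1/2}<1$, the functions $\theta$ and $g$ are holomorphic and bounded on $\operatorname{Re}s>-1$, and the formula for $W$ holds there. Their first two derivatives are therefore bounded on $\operatorname{Re}s\ge-\frac12$. Also, $\theta$ is real for real $s$.

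Let $s$ be complex and within distance $1/R$ of $[0,\infty)$. The phases $x\theta(s)$ and $\pi x/3-\rho s/\sqrt3$ then have bounded imaginary parts. By Taylor's formula they differ by $O(|s|+R|s|^2)$. The cosine is bounded and Lipschitz on horizontal strips. Moreover, $g(s)=g(0)+O(|s|)$ and $e^{-hs/2}=O(e^{-2\varepsilon R|s|})$. Hence $W$ and $\widetilde W$ are $O(e^{-\varepsilon R|s|})$, and
$$W(s)-\widetilde W(s)=O\big((|s|+R|s|^2)\,e^{-2\varepsilon R|s|}\big)=O\big(R^{-1}e^{-\varepsilon R|s|}\big).$$
Now apply Cauchy's estimate on circles of radius $1/R$ centered on $[0,\infty)$. ∎

**Proof of the theorem.** Existence of the limit is part of Proposition 3.

*Step 1: replace the weights.* Write $\Phi=\Pi\Psi$, where
$$\Pi=\prod_ik_i\prod_{i<j}(k_j-k_i)\prod_{i<j}(l_j-l_i),\qquad \Psi=\frac{\prod_i\gamma(k_i)\prod_j\gamma(l_j)}{\prod_{i,j}(k_i+l_j)}.$$
The polynomial $\Pi$ is homogeneous of degree $\nu=2n^2+n+2m^2-m$.

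By (3) and $1/(k+l)=\int_0^\infty e^{-(k+l)s}ds$, each factor of $\Psi$ is the Laplace transform of a positive measure on $[0,\infty)^d$. If $\mu$ is the convolution of these measures, then
$$\Psi(\zeta)=\int e^{-\zeta\cdot s}\,d\mu(s)\qquad(\operatorname{Re}\zeta_j>0\text{ for all }j).$$
Substituting this into the finite sum (5) gives
$$\Omega_\pm=\int\Pi(-\partial_{s_1},\dots,-\partial_{s_d})\prod_{j=1}^dW_j(s_j)\,d\mu(s).$$

Let $\widetilde\Omega_\pm$ be the sum (5) with every $w_j$ replaced by $\widetilde w_j$, so that each $\zeta_j$ runs over two complex points. It is given by the same integral with $\widetilde W_j$ in place of $W_j$. Replace the factors one at a time. By Lemma 4, the two integrands differ by $O(R^{\nu-1}e^{-\varepsilon R(s_1+\dots+s_d)})$. Since $\mu$ is positive,
$$\Omega_\pm-\widetilde\Omega_\pm=O\big(R^{\nu-1}\,\Psi(\varepsilon R,\dots,\varepsilon R)\big)=O(R^{E/2-1}).\tag{8}$$
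The last step uses $\nu-(m+n)-4mn=E/2$ and Stirling's formula, in the form
$$\gamma(z)=(\pi z)^{-1/2}\big(1+O(1/|z|)\big)\qquad(\operatorname{Re}z>0,\ |z|\to\infty).\tag{9}$$

*Step 2: use antisymmetry.* The weights $\widetilde w_{2i-1}$ and $\widetilde w_{2i}$ are supported on the same two points, $z_i=h_i/2+\mathrm i\rho_i/\sqrt3$ and $\bar z_i$. Since $\Phi$ is antisymmetric in $\zeta_{2i-1},\zeta_{2i}$,
$$\widetilde\Omega_\pm=\Phi(Z)\prod_{i=1}^{n+m}\big(c_{2i-1}\bar c_{2i}-\bar c_{2i-1}c_{2i}\big),\qquad Z=(z_1,\bar z_1,\dots,z_{n+m},\bar z_{n+m}).$$
The two sites of a hole differ by 1 in $x$, so the $i$th factor has modulus $2g(0)^2\sin\frac\pi3$. This equals $\sqrt3$ for type $w^+$ and $1/\sqrt3$ for type $w^-$. Each hole has one type in $\Omega_+$ and the other in $\Omega_-$. Therefore $|\widetilde\Omega_+\widetilde\Omega_-|=|\Phi(Z)|^2$.

Also $\Phi(Z)=O(R^{E/2})$, because $|\Psi(Z)|\le\Psi(\varepsilon R,\dots,\varepsilon R)$. Proposition 3, (4) and (8) now give
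$$\omega(\mathcal Q)=4^d\chi^2\,|\Phi(Z)|^2+O(R^{E-1}).\tag{10}$$

*Step 3: read off the distances.* Write $Z=(a_1,\dots,a_{2n},b_1,\dots,b_{2m})$. By (9),
$$|\Phi(Z)|^2=\frac{1+O(1/R)}{\pi^d}\cdot\frac{\prod_i|a_i|}{\prod_j|b_j|}\cdot\frac{\prod_{i<j}|a_i-a_j|^2\,\prod_{i<j}|b_i-b_j|^2}{\prod_{i,j}|a_i+b_j|^2}.$$
The map $(x,y)\mapsto(y+\mathrm ix)/\sqrt3$ divides all distances by $\sqrt3$. It sends the base midpoint of $u$ to 0, those of the holes $U$ to the points $a_i$, and those of the holes $D$ to the points $-b_j$.

So each pair of holes $Q,Q'$ contributes exactly one factor above, namely
$$\big(\operatorname{dist}(Q,Q')/\sqrt3\big)^{\operatorname{ch}(Q)\operatorname{ch}(Q')/2}.$$
The exponents sum to $E$. Substituting into (10) gives (1). ∎

## 6. The printed constant

This section is not needed for the proof. The constant $c_{2m,2n}$ in [1, (2.5)] equals $(2/\pi)^{2m+2n}3^{-E/2}\chi^2$, which is $4^{-m-n}$ times the constant in (1).

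The factor is lost in the normalization. In [1], the two reference half-regions (5.20) and (13.2) are simplified by deleting forced lozenges. Among these, $2n$ in the first region and $2m$ in the second lie on the symmetry axis and have weight $\frac12$. Those weights are omitted, which multiplies the denominator of $\omega$ by $4^{m+n}$.

A small case confirms this. Take $m=0$, $n=1$, $R_1'=1$ and $v_1'=0$ in [1, (5.1)]. This is the reference configuration, so the left side is 1 by definition. The right side is $\frac23\cdot\frac34\cdot\frac12=\frac14$. With the omitted weights restored, Ciucu's constant agrees with (1).
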